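\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\restrict}{\mathord{\upharpoonright}}

\begin{document}

\title{The computable analog of the evasion number:\\ A low prediction degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle is of prediction degree if it computes a predictor, in the sense of Blass, that succeeds on every computable function. Ongay-Valverde and Tveite proved by forcing that such an oracle need not be high. We give a short proof without forcing, which also shows that the oracle can be low. The predictor is explicit: it follows the first function in a fixed list that fits the data. The list comes from the low basis theorem, and the places where predictions are made come from a measure estimate.
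\end{abstract}

\section{Introduction}

Rupprecht \cite{rupprecht} and Brendle, Brooke-Taylor, Ng, and Nies \cite{bbtnn} set up a correspondence between cardinal characteristics of the continuum and highness properties of oracles. The unbounding number $\mathfrak{b}$, for instance, corresponds to being high. Ongay-Valverde and Tveite \cite{ot} extended the correspondence to the evasion number $\mathfrak{e}$ of Blass \cite{blass}, whose counterpart is being of prediction degree. Their main separation \cite[Theorem 2.10]{ot} says that some prediction degree is not high. It mirrors the consistency of $\mathfrak{b}<\mathfrak{e}$, due to Brendle and Shelah \cite{bs}.

The proof in \cite{ot} makes the Brendle--Shelah forcing effective. A condition promises to predict finitely many functions, and each Turing functional has to be bounded in a way that survives all later promises. The bounds come from an induction on the number of promised functions, with a new compact space and an appeal to the hyperimmune-free basis theorem at each step. On the set-theoretic side, the corresponding argument can now be phrased in terms of ultrafilter limits; see Yamazoe \cite{yamazoe}.

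In this paper, we will write down a predictor directly. One use of the low basis theorem gives a list of partial functions which contains every computable function, and whose graphs a low oracle can decide. On a string of length $n$, the predictor finds the first function in an initial part of the list that agrees with the string, and returns its value at $n$. The only danger is that $n$ is the first place where that function is undefined. Each function has at most one such place, so a sparse random set of lengths is likely to miss them all. No promises have to be maintained, and the low basis theorem is the only result we quote.

The ingredients have well-known sources. Following the first hypothesis that fits is Gold's identification by enumeration \cite{gold}, which is also how \cite{ot} shows that high oracles can predict. Jockusch \cite{jockusch} used a $\Pi^0_1$ class to obtain a list containing all computable sets; we apply his device to graphs. Dodging a divergent computation by a random choice is the ``fireworks'' method, which Rumyantsev and Shen \cite{rs} present following G\'acs. Our control of the jump is the usual proof of Sacks's theorem that almost every set is generalized low; compare the low Demuth random sets of \cite[\S 3.6]{nies}. Finally, the arguments of \cite{bs,ot} already withhold a prediction at the first place where a function becomes too large, and the first undefined place plays that role here. We know of no earlier construction of a low prediction degree, although \cite{ot} mentions overlapping work of Greenberg, Igusa, Kuyper, Magidor, and Turetsky that we have not seen.

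\section{Prediction}

\subsection{Definitions}

We write $\varphi_e$ for the $e$th partial computable function and $\Phi_e$ for the $e$th Turing functional. A set $A$ is \emph{low} if $A'\leq_T\emptyset'$ and \emph{high} if $\emptyset''\leq_T A'$. No set is both.

\begin{definition}[Blass \cite{blass}]
A \emph{predictor} consists of an infinite set $D\subseteq\omega$ and a total function $\pi:\bigcup_{n\in D}\omega^n\to\omega$. It \emph{predicts} $f\in\omega^\omega$ if $\pi(f\restrict n)=f(n)$ for every sufficiently large $n\in D$.
\end{definition}

\begin{definition}[Ongay-Valverde and Tveite \cite{ot}]
A set $A$ is of \emph{prediction degree} if some predictor $(D,\pi)$ with $D,\pi\leq_T A$ predicts every total computable function.
\end{definition}

We add two notions of our own.

\begin{definition}
A \emph{catalog} is a set $Q\subseteq\omega^3$ such that, for all $e$ and $n$,
\begin{enumerate}[(1)]
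\item there is at most one $v$ with $(e,n,v)\in Q$, and
\item if $\varphi_e(n)$ converges to $v$, then $(e,n,v)\in Q$.
\end{enumerate}
Given a catalog $Q$, we let $\psi_e$ be the partial function with $\psi_e(n)=v$ exactly when $(e,n,v)\in Q$. If $\psi_e$ is not total, its \emph{gap} is the least number outside its domain. A total $\psi_e$ has no gap.
\end{definition}

Since $\psi_e$ extends $\varphi_e$, every total computable function is some $\psi_e$. With oracle $Q$ we can \emph{decide} whether $\psi_e(n)=v$. We can also find $\psi_e(n)$, provided it is defined, by trying each $v$ in turn.

\begin{definition}
Let $I_k$ be the interval $[4^k,4^{k+1})$ of $\omega$, and let $\mathcal{X}$ be the collection of all sets $D=\{d_0<d_1<\cdots\}$ with $d_k\in I_k$ for every $k$. We call $D\in\mathcal{X}$ \emph{safe} for a catalog $Q$ if, whenever $e<k$, the number $d_k$ is not the gap of $\psi_e$.
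\end{definition}

We identify $\mathcal{X}$ with $\prod_k I_k$, and give it the product topology and the product $\mu$ of the uniform probability measures. A \emph{cylinder} is obtained by fixing $d_0,\dots,d_{k-1}$ for some $k$. To compute a clopen set means to compute a finite list of cylinders whose union it is. Its measure is a rational number that can be read off from the list.

\subsection{Prediction Degrees}

\begin{lemma}\label{catalog}
There is a low catalog.
\end{lemma}

\begin{proof}
Conditions (1) and (2) define a $\Pi^0_1$ class of subsets of $\omega^3$. It is nonempty, since it contains $\{(e,n,v):\varphi_e(n)\mathord{\downarrow}=v\}$. By the low basis theorem of Jockusch and Soare \cite{js}, every nonempty $\Pi^0_1$ class in Cantor space has a low member.
\end{proof}

\begin{lemma}\label{predict}
If $Q$ is a catalog and $D$ is safe for $Q$, then $Q\oplus D$ is of prediction degree.
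\end{lemma}

\begin{proof}
Given a string $\sigma$ of length $n=d_k$, use $Q$ to decide which $e<k$ satisfy
\[\psi_e(i)=\sigma(i)\quad\mbox{for all }i<n.\]
If none does, let $\pi(\sigma)=0$. Otherwise take the least such $e$ and let $\pi(\sigma)=\psi_e(n)$. This value exists, because $\psi_e$ is defined below $n$ and $n$ is not its gap. So $(D,\pi)$ is a predictor computable from $Q\oplus D$.

Let $f$ be total computable, and let $e$ be least with $\psi_e=f$. For each $j<e$, fix $i_j$ such that $\psi_j(i_j)$ is undefined or differs from $f(i_j)$. Once $k>e$ and $d_k$ exceeds all the $i_j$, the procedure selects $e$ on input $f\restrict d_k$, and so $\pi(f\restrict d_k)=f(d_k)$.
\end{proof}

It remains to find a safe $D$ without raising the jump. For each $k$ we will discard two small subsets of $\mathcal{X}$: the one where $d_k$ violates safety, and the one where the $k$th jump computation halts unusually late. The halting problem can then find a point in what is left.

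\begin{theorem}\label{main}
There is a low set of prediction degree. In particular, there is a set of prediction degree which is not high.
\end{theorem}

\begin{proof}
Fix a low catalog $Q$. By Lemma \ref{predict}, it suffices to find a safe $D$ with $Q\oplus D$ low. Notice that if $C_0\subseteq C_1\subseteq\cdots$ is a $Q$-computable sequence of clopen sets and $q$ is rational, then $\mu(\bigcup_s C_s)>q$ holds exactly when $\exists s\,(\mu(C_s)>q)$. As $Q$ is low, $\emptyset'$ can decide this, and hence can approximate $\mu(\bigcup_s C_s)$ to any precision, uniformly in an index for the sequence.

First, let
\[B_k=\{D\in\mathcal{X}: d_k\mbox{ is the gap of $\psi_e$ for some }e<k\}.\]
Whether $\psi_e(n)$ is defined is a $\Sigma^0_1$ question in $Q$, so $\emptyset'$ computes the clopen set $B_k$ uniformly in $k$. At most $k$ values of $d_k$ are involved, so
\[\mu(B_k)\leq\frac{k}{3\cdot4^k}<2^{-k-2}.\]
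Next, let
\[U_{k,s}=\{D\in\mathcal{X}:\Phi_k^{Q\oplus D}(k)\mbox{ halts within $s$ steps}\},\qquad U_k=\bigcup_s U_{k,s}.\]
The sets $U_{k,s}$ are clopen, uniformly $Q$-computable, and increasing in $s$. Thus $\emptyset'$ can find the least $s_k$ with $\mu(U_k\setminus U_{k,s_k})\leq2^{-k-2}$. Put
\[V_k=B_k\cup(U_k\setminus U_{k,s_k}),\qquad V=\bigcup_k V_k.\]
Each $V_k$ is open and has measure less than $2^{-k-1}$, so $V$ is open and $\mu(V)<1$.

Given a cylinder $C$, the oracle $\emptyset'$ can approximate $\mu(V\cap C)$ to any precision. Indeed, this number is within $2^{-m}$ of the measure of $C\cap\bigcup_{k<m}V_k$. The latter set is the increasing union of a $Q$-computable sequence of clopen sets, with an index obtained from $C$ and the finitely many $B_k$ and $s_k$ for $k<m$.

Now we use $\emptyset'$ to choose $d_0,d_1,\dots$ in turn, so that the cylinder $C$ determined by the choices made so far always satisfies
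\[\mu(V\cap C)<\mu(C).\]
This holds at the start, when $C=\mathcal{X}$. If it holds for $C$, then by additivity it holds for one of the finitely many cylinders that fix one more coordinate. Since the inequality is strict, we find such a cylinder by refining the approximations for all of them in parallel. This defines $D\in\mathcal{X}$ with $D\leq_T\emptyset'$.

Verification: No cylinder containing $D$ is included in the open set $V$, so $D\notin V$. As $D$ lies in no $B_k$, it is safe. As $D$ lies in no $U_k\setminus U_{k,s_k}$, we have
\[k\in(Q\oplus D)'\iff D\in U_{k,s_k},\]
and $\emptyset'$ decides the right-hand side. Hence $Q\oplus D$ is low.
\end{proof}

\section{Questions}

Every catalog computes a $\{0,1\}$-valued DNC function: on input $e$, return $1$ if $(e,e,0)\in Q$ and $0$ otherwise. So the oracles of Lemma \ref{predict} have PA degree, and therefore compute Martin-L\"of random sets. For this reason our method does not settle the following problem from \cite{ot}.

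\begin{question}
Must every set of prediction degree compute a Schnorr random?
\end{question}

\end{document}
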